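\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\heat}{(\partial_t-\Delta)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of $C^1$-stability of spheres]{A short proof of the $C^1$-stability of geodesic spheres under volume-preserving mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cabezas-Rivas and Sinestrari proved that, in a simply connected space form, a hypersurface which is $C^1$-close to a geodesic sphere converges to a nearby geodesic sphere under volume-preserving mean curvature flow. We give a short proof which uses neither Alexandrov reflection nor any earlier convergence theorem for the flow.

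Near the Euclidean unit sphere, the maximum principle for the single function $|X-\nu|^2+t|A-I|^2$ controls the position, the normal and the curvature together, and shows that convexity sets in almost at once. An $L^2$-estimate for the speed then gives long-time existence, exponential convergence and an improved bound for the limiting centre. The same two estimates cover hyperbolic space, the sphere and Lipschitz initial data, in every dimension.
\end{abstract}

\maketitle

\section{Introduction and main results}

A closed hypersurface moving by volume-preserving mean curvature flow loses area while the volume inside it stays fixed. One therefore expects it to become round, unless a singularity appears first. Cabezas-Rivas and Sinestrari \cite{CS} recently confirmed this for all initial data whose position and normal are close to those of a sphere, however large their curvature may be. Our purpose is to derive their theorem from two elementary estimates.

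Let $X_0:M\to\mathbb R^{n+1}$ be a smooth embedding of a closed $n$-manifold. Its image $M_0$ encloses a bounded domain $\Omega_0$, and we let $R_0$ be the radius of a ball with the same volume. We write $r$ for the distance from the origin, $\partial_r$ for its gradient and $\nu$ for the outward unit normal. The hypotheses of \cite{CS} are
\begin{align}
|r-R_0|&\le\eps_0R_0 &&\text{on }M_0,\label{annulus}\\
\langle\nu,\partial_r\rangle&\ge\cos\theta_0 &&\text{on }M_0,\label{angle}
\end{align}
with $\eps_0\in(0,1)$ and $\theta_0\in(0,\pi/2)$. Throughout, $\delta:=\eps_0+\theta_0$. The hypersurfaces $M_t=X(M,t)$ evolve by
\begin{equation}\label{flow}
\partial_tX=(h-H)\nu,\qquad h(t)=\frac1{|M_t|}\int_{M_t}H\,d\mu,\qquad X(\cdot,0)=X_0,
\end{equation}
where $H$ is the trace of the Weingarten operator $A$.

\begin{thm}[cf.\ {\cite[Theorem 1.1]{CS}}]\label{thm:main}
Given $n\ge1$, there are positive constants $\delta_*$ and $C$, depending only on $n$, such that \eqref{annulus}, \eqref{angle} and $\delta<\delta_*$ imply the following.
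\begin{enumerate}
\item[(a)] Problem \eqref{flow} has exactly one smooth solution on $[0,\infty)$.
\item[(b)] On every $M_t$ we have $|r-R_0|\le R_0/2$ and $\langle\nu,\partial_r\rangle\ge1/2$, and $|A|$ is bounded independently of $t$.
\item[(c)] $M_t$ is strictly convex for $t\ge CR_0^2\delta^2$.
\item[(d)] There is $p_\infty\in\mathbb R^{n+1}$ such that, for each $k\in\mathbb N$ and some $C_k<\infty$,
\[
\dist_{C^k}\bigl(M_t,\partial B_{R_0}(p_\infty)\bigr)\le C_ke^{-t/R_0^2}\qquad\text{for }t\ge R_0^2 .
\]
\item[(e)] $|p_\infty|\le CR_0\bigl(\eps_0+\theta_0^{3/2}\bigr)\le\frac{R_0}2\Phi(\eps_0,\theta_0)$, where
\[
\Phi(\eps,\theta)=(1+\eps)\sin\theta+\sqrt{(1+\eps)^2\sin^2\theta+4\eps}.
\]
\end{enumerate}
\end{thm}

Here $\dist_{C^k}$ is the $C^k$-distance between the radial functions. The bound for the waiting time in (c) and the first inequality in (e) are additions to the statement in \cite{CS}. Translated spheres show that the linear dependence on $\eps_0$ in (e) is optimal.

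The hypotheses and the flow also make sense in the simply connected space form $N_K^{n+1}$ of curvature $K$, once an origin $o$ has been chosen.

\begin{thm}[Non-flat space forms; cf.\ {\cite[Theorem 1.2]{CS}}]\label{thm:forms}
Let $n\ge1$ and $K=\pm1$, with $R_0<\pi/2$ if $K=1$. Suppose that $M_0\subset N_K^{n+1}$ satisfies \eqref{annulus} and \eqref{angle} with $\delta<\delta_*(n,K,R_0)$. Then \textup{(a)--(d)} hold with a geodesic sphere $\partial B_{R_0}(p_\infty)$ as the limit, and
\[
\dist(o,p_\infty)\le C\bigl(\eps_0+\theta_0^{3/2}\bigr).
\]
The constants and the exponential rate depend on $n,K,R_0$. If $K=-1$, the convexity in \textup{(c)} is strict horospherical convexity.
\end{thm}

Finally, the initial hypersurface need not be smooth.

\begin{thm}[Lipschitz data; cf.\ {\cite[Theorems 1.3 and 7.1]{CS}}]\label{thm:lip}
Let $K\in\{-1,0,1\}$ and let $M_0$ be the radial graph of a Lipschitz function $\rho_0$. Assume the other hypotheses of Theorem~\ref{thm:main} or~\ref{thm:forms}, with \eqref{angle} required almost everywhere and $\delta$ small enough. Then there is a smooth solution $(M_t)_{t>0}$ of the flow which encloses the same volume as $M_0$ and consists of radial graphs of functions $\rho(\cdot,t)$. It satisfies
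\[
\|\rho(\cdot,t)-\rho_0\|_{L^\infty}\le C\delta\sqrt t\quad(0<t\le1),\qquad
|\nabla^kA|^2\le C_k\bigl(1+t^{-k-1}\bigr)\quad(t>0,\ k\ge0),
\]
with constants depending on $n,K,R_0$. The assertions of those theorems on star-shapedness, convexity, convergence and the limiting centre remain true.
\end{thm}

\subsection*{Relation to previous work and what is new}

Convergence of \eqref{flow} for convex data is due to Gage \cite{Gage} and Huisken \cite{Hu87}; for hyperbolic space see \cite{CM,WY}. Escher and Simonett \cite{ES} treated perturbations of a Euclidean sphere which are small in a $C^{1,\alpha}$ sense, and Hartley \cite{Hartley} treated $C^{2,\alpha}$ perturbations in $\mathbb S^{n+1}$.

The results we know of under first-order hypotheses all rest on Alexandrov reflection, as adapted to flows by Chow and Gulliver \cite{CG}. Kim and Kwon \cite{KK} used it to obtain viscosity solutions which approach a ball up to translations. Kwon and Liu \cite{KL} used it to prove exponential convergence in $H^1$ and $C^{0,\alpha}$ for flat flows with $n\le6$. The smooth theory is that of \cite{CS}. There, reflection preserves the $C^1$-bounds, an argument in the manner of Tso \cite{Tso} with four sign cases bounds $H$, and a weighted maximum principle bounds $|A|$. Compactness and Alexandrov's theorem then produce a convex time slice, to which the theorems of \cite{Gage,Hu87,CM,WY} are applied. The ambient sphere needs two further convergence arguments, and Lipschitz data need another curvature estimate.

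We replace the reflection argument and all three curvature estimates by Proposition~\ref{prop:key}, and all the convergence theorems by Lemma~\ref{lem:decay} and a continuity argument. About the flow we assume only its evolution equations, short-time existence and uniqueness, and the continuation criterion.

Several ingredients have a history. The map $X-\nu$ is the classical tool for showing that umbilical hypersurfaces are spheres; see \cite{DM} for a quantitative version of that theorem. Functions of the form $|u|^2+t|\nabla u|^2$ belong to Bernstein's method, and the smoothing of Lipschitz data by unconstrained mean curvature flow is studied in \cite{EH,Wang,KoL}. Differentiating the dissipation and using a spectral gap is also a known technique \cite{HY,AFJM}. In particular, Lemma~\ref{lem:decay} is the $n$-dimensional form of a computation made in \cite[Section 6.5]{CS} for curves in $\mathbb S^2$, where it gives the rate once convergence is known. The new step is to apply Bernstein's method to $X-\nu$.

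\subsection*{Strategy of the proof}

Take $R_0=1$. The map $Z=X-\nu$ sends a unit sphere to its centre. Its size measures the $C^1$-distance to the unit sphere about the origin, and its differential is $I-A$. Since that sphere is stationary, the right-hand side of the heat equation for $Z$ is controlled by $\nabla Z$, nonlocal term included. Bernstein's method therefore gives $|Z|+\sqrt t\,|A-I|\le C\delta$ for $t\le1$.

Thus the curvature becomes close to that of the sphere, and it stays close as long as $Z$ is small. In this regime $H-h$ is almost orthogonal to the spherical harmonics of degree $0$ and $1$, so it decays exponentially. The hypersurface then moves so little that $Z$ remains small for all time.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} recalls standard facts. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:control} and~\ref{sec:long}, Theorem~\ref{thm:forms} in Section~\ref{sec:forms}, and Theorem~\ref{thm:lip} in Section~\ref{sec:lip}.

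\section{Notation and preliminary results}\label{sec:prelim}

Until the end of Section~\ref{sec:long} we work in $\mathbb R^{n+1}$ and rescale so that $R_0=1$. Constants $C$ and $\eta_i$, and those implicit in $O(\cdot)$, depend only on $n$; constants $C_k$ may also depend on $k$. Our convention is $d\nu=dX\circ A$, so that $A=I$ on the unit sphere. The eigenvalues of $A$ are denoted by $\kappa_i$. The operators $\nabla$ and $\Delta$ are those of the induced metric $g$, and act componentwise on vector-valued maps. We put
\[
w=H-h,\qquad\text{so that}\qquad\int_{M_t}w\,d\mu=0 .
\]

We take the following facts from the basic theory of the flow; see \cite{Hu87,ES} and, for curved ambient spaces, \cite{AF,CM}. A smooth closed initial hypersurface has a unique smooth evolution on a maximal interval $[0,T_{\max})$. If $T_{\max}<\infty$, then $|A|$ is unbounded as $t\to T_{\max}$. The enclosed volume is constant, and
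\begin{gather}
\heat X=h\nu,\qquad \heat\nu=|A|^2\nu,\qquad \heat A=|A|^2A-hA^2,\label{evol}\\
\partial_tH=\Delta w+|A|^2w,\qquad \partial_t\,d\mu=-Hw\,d\mu.\label{evolH}
\end{gather}

The usual derivative estimates \cite{Hu87,EH} take the following form.

\begin{lemma}[Higher derivatives]\label{lem:higher}
If $0<\tau\le1$ and $|A|^2\le\Lambda/\tau$ on $[t_0-\tau,t_0]$, then $|\nabla^kA|^2\le C(n,k,\Lambda)\,\tau^{-k-1}$ at time $t_0$.
\end{lemma}

\begin{proof}
Rescale so that $\tau=1$. The function $h$ is bounded and constant in space. Suppose that $A,\dots,\nabla^{k-1}A$ are bounded on $[t_1,t_0]$. Differentiating the equation for $A$ gives
\[
\heat|\nabla^jA|^2\le-2|\nabla^{j+1}A|^2+C'\bigl(1+|\nabla^jA|^2\bigr),\qquad j\le k,
\]
on this interval. For large $L$, the function $G=(t-t_1)|\nabla^kA|^2+L|\nabla^{k-1}A|^2$ therefore satisfies $\heat G\le C''$. The maximum principle bounds $\nabla^kA$ on the second half of the interval, and we conclude by induction.
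\end{proof}

Let $\sigma$ be the round metric of $\Sn$, with connection $D$. For a radial graph $M_t=\{\rho(\vartheta,t)\vartheta:\vartheta\in\Sn\}$, with $q=\langle\nu,\partial_r\rangle$, we have
\begin{equation}\label{graph}
\begin{gathered}
g=\rho^2\sigma+d\rho\otimes d\rho,\qquad q=\bigl(1+\rho^{-2}|D\rho|^2\bigr)^{-1/2},\qquad \partial_t\rho=-w/q,\\
g(A\,\cdot,\cdot)=q\bigl(-D^2\rho+\rho\,\sigma+2\rho^{-1}d\rho\otimes d\rho\bigr).
\end{gathered}
\end{equation}
Suppose that $\rho$, $1/\rho$ and $1/q$ are bounded. The Christoffel symbols of $g$ contain only two derivatives of $\rho$. Hence the last formula shows, by induction, that bounds for $A,\dots,\nabla^kA$ give a bound for $\|\rho\|_{C^{k+2}}$.

Finally, functions on $\Sn$ satisfy
\begin{equation}\label{interp}
\|u\|_{C^k}^2\le C_k\|u\|_{L^2}\|u\|_{C^{2(k+n)}}.
\end{equation}
This follows from the Sobolev embedding $H^{k+n}\subset C^k$ and from $\|u\|_{H^l}^2\le\|u\|_{L^2}\|u\|_{H^{2l}}$, which is the Cauchy--Schwarz inequality for the expansion in spherical harmonics.

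\section{$C^1$ and curvature control via the centre map}\label{sec:control}

Define
\[
Z=X-\nu,\qquad B=A-I,\qquad m(t)=\max_{M_t}|Z|,\qquad\beta(t)=\max_{M_t}|B|.
\]
We call $Z$ the \emph{centre map}. Its size is equivalent to the $C^1$-distance from the reference sphere.

\begin{lemma}[The centre map and $C^1$-closeness]\label{lem:C1}
Assume \eqref{annulus} and \eqref{angle}. Then $m(0)\le C\delta$. Moreover, there is $\eta_0>0$ such that, if $m\le\eta_0$ on $[0,t]$, then $M_t$ is a radial graph with $|\rho-1|\le1/2$, $q\ge1/2$ and
\[
C^{-1}m(t)\le\|\rho(\cdot,t)-1\|_{C^1}\le Cm(t).
\]
\end{lemma}

\begin{proof}
We have $|X-\partial_r|=|r-1|=\bigl||X|-|\nu|\bigr|\le|Z|$. The triangle inequality gives
\begin{equation}\label{equiv}
|Z|\le|r-1|+|\nu-\partial_r|\le3|Z|.
\end{equation}
Together with \eqref{graph}, this proves all the inequalities with $\eta_0=1/4$, provided $M_t$ is a graph.

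By \eqref{angle}, a ray from the origin can cross $M_0$ only outwards, and so at most once. Thus the radial projection $M_0\to\Sn$ is an injective local diffeomorphism, and hence a diffeomorphism. While $r>0$ and $q>0$, the projection of $M_t$ remains a covering map of degree one.
\end{proof}

\begin{lemma}[Evolution of the centre map]\label{lem:evolZ}
At every time at which $m\le1$,
\begin{align*}
\heat|Z|^2&\le-2|B|^2+Cm\bigl(\beta+|B|^2\bigr),\\
\heat|B|^2&\le C\beta^2\bigl(1+|B|^2\bigr).
\end{align*}
\end{lemma}

\begin{proof}
Put $a=h-n$. This is the mean value of $\tr B$, so $|a|$ and $|\tr B|$ are at most $\sqrt n\,\beta$. Substituting $A=I+B$ in \eqref{evol} gives
\begin{align*}
\heat Z&=\bigl(a-2\tr B-|B|^2\bigr)\nu,\\
\heat B&=\bigl(2\tr B-a+|B|^2\bigr)I+\bigl(2\tr B-2a-n+|B|^2\bigr)B-(n+a)B^2 .
\end{align*}
The right-hand sides are bounded by $C(\beta+|B|^2)$ and $C\beta(1+|B|^2)$, respectively. Now use
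\[
\heat|Z|^2=2\langle Z,\heat Z\rangle-2|\nabla Z|^2
\]
and the same identity for $|B|^2=\tr(B^2)$. Since $dZ=-dX\circ B$, we have $|\nabla Z|=|B|$, and the lemma follows.
\end{proof}

The next estimate is the main step of the proof.

\begin{prop}[From $C^1$-closeness to $C^2$-closeness]\label{prop:key}
There are $\eta_1>0$ and $C_0\ge1$ such that, if $m(t_0)\le\eta_1$, then $T_{\max}>t_0+1$ and
\[
m(t)+\sqrt{t-t_0}\;\beta(t)\le C_0\,m(t_0)\qquad\text{for }t_0\le t\le t_0+1 .
\]
\end{prop}

\begin{proof}
We may take $t_0=0$. For $t\le1$ with $t<T_{\max}$, let
\[
F=|Z|^2+t|B|^2,\qquad f(t)=\max_{M_t}F .
\]
Then $f(0)=m(0)^2$, $m^2\le f$ and $t\beta^2\le f$. While $f\le1$ and $t>0$, Lemma~\ref{lem:evolZ} gives
\begin{align*}
\heat F&\le-\bigl(1-Cm-Ct\beta^2\bigr)|B|^2+Cm\beta+Ct\beta^2\\
&\le-\bigl(1-C_*\sqrt f\,\bigr)|B|^2+C_*\frac{f}{\sqrt t}
\end{align*}
for some $C_*=C_*(n)\ge1$. As long as $f\le C_*^{-2}$, the first term is nonpositive. The maximum principle and Gronwall's lemma then yield
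\[
f(t)\le f(0)+C_*\int_0^t\frac{f(\tau)}{\sqrt\tau}\,d\tau,
\qquad\text{and hence}\qquad f(t)\le e^{2C_*}m(0)^2 .
\]
Choose $\eta_1<e^{-C_*}/C_*$. Then $f$ never reaches $C_*^{-2}$, so the bound holds for all the times considered. In particular $|B|^2\le1/t$, which rules out $T_{\max}\le1$. We may take $C_0=2e^{C_*}$.
\end{proof}

\section{Long-time existence and exponential convergence}\label{sec:long}

Let $E(t)=\int_{M_t}w^2\,d\mu$.

\begin{lemma}[Decay of the speed]\label{lem:decay}
There is $\eta_2\in(0,\eta_0]$ such that $E'\le-4E$ whenever $M_t$ is a radial graph with $m+\beta\le\eta_2$.
\end{lemma}

\begin{proof}
Since $w$ has mean zero, $h'$ does not contribute to $E'$. By \eqref{evolH} and $|w|\le2\sqrt n\,\beta$,
\begin{equation}\label{Eprime}
\begin{aligned}
E'&=-2\int_{M_t}|\nabla w|^2d\mu+\int_{M_t}\bigl(2|A|^2-Hw\bigr)w^2\,d\mu\\
&\le-2\int_{M_t}|\nabla w|^2d\mu+(2n+C\beta)E .
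\end{aligned}
\end{equation}
The divergence theorem gives $\int\nu\,d\mu=0$ and $\int H\nu\,d\mu=-\int\Delta X\,d\mu=0$. Thus the components $\nu_i$ of the normal satisfy
\begin{equation}\label{orth}
\int_{M_t}w\,\nu_i\,d\mu=0,\qquad i=1,\dots,n+1 .
\end{equation}

Regard $w$ as a function on $\Sn$. By Lemma~\ref{lem:C1} and \eqref{equiv}, we have $g=\sigma+O(m)$ and $\nu_i=\vartheta_i+O(m)$. Hence \eqref{orth} and $\int w\,d\mu=0$ show that the $L^2(\Sn)$-projection of $w$ onto the span of $1,\vartheta_1,\dots,\vartheta_{n+1}$ has norm at most $Cm\|w\|_{L^2(\Sn)}$. These functions span the eigenspaces of $-\Delta_\sigma$ for the eigenvalues $0$ and $n$, and the next eigenvalue is $2(n+1)$. Returning to the metric $g$, we obtain
\[
\int_{M_t}|\nabla w|^2d\mu\ge\bigl(2(n+1)-Cm\bigr)E .
\]
So $E'\le-\bigl(2n+4-C(m+\beta)\bigr)E$, which proves the lemma.
\end{proof}

\begin{prop}[Long-time existence]\label{prop:global}
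If $\delta$ is small enough, then $T_{\max}=\infty$, every $M_t$ is a radial graph, and
\begin{align}
m(t)\le C\delta,\qquad\beta(t)&\le C\delta\,t^{-1/2}&&\text{for }0<t\le1,\label{early}\\
m(t)+\beta(t)\le C\delta^{1/2},\qquad\|\rho(\cdot,t)\|_{C^k}&\le C_k&&\text{for }t\ge1,\label{late}\\
E(t)^{1/2}+\|\partial_t\rho(\cdot,t)\|_{L^2(\Sn)}&\le C\delta\bigl(1+t^{-1/2}\bigr)e^{-2t}&&\text{for }t>0.\label{speed}
\end{align}
\end{prop}

\begin{proof}
Fix $\eta=\min\{\eta_1,\eta_2/C_0\}\le\eta_0$, and let
\[
T=\sup\{\tau<T_{\max}:\ m\le\eta\text{ on }[0,\tau]\}.
\]
Since $m(0)\le C\delta$, Proposition~\ref{prop:key} gives \eqref{early} and $T>1$ when $\delta$ is small. Lemma~\ref{lem:C1} applies on $[0,T)$.

For $t\in[1,T)$, use Proposition~\ref{prop:key} with $t_0=t-1$. It gives
\begin{equation}\label{restart}
m(t)+\beta(t)\le C_0\,m(t-1)\le\eta_2,
\end{equation}
and also $|A|\le C$ on $[t-\frac12,t]$. The latter bound, Lemma~\ref{lem:higher} and \eqref{graph} imply $\|\rho(\cdot,t)\|_{C^k}\le C_k$.

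By \eqref{early}, we have $E\le C\delta^2/t$ on $(0,1]$. By \eqref{restart} and Lemma~\ref{lem:decay}, we have $E'\le-4E$ on $[1,T)$. As $\partial_t\rho=-w/q$, this proves \eqref{speed} on $(0,T)$. Integrating in time, we find $\|\rho(\cdot,t)-1\|_{L^2}\le C\delta$. The interpolation inequality \eqref{interp} now yields
\[
m(t)\le C\|\rho(\cdot,t)-1\|_{C^1}\le C\delta^{1/2}\qquad\text{for }1\le t<T .
\]

Hence $m\le C\delta^{1/2}$ on all of $[0,T)$, with $C$ independent of $T$. Take $\delta$ so small that $C_0C\delta^{1/2}\le\eta$. If $T$ were finite, Proposition~\ref{prop:key} with $t_0=T-\frac12$ would continue the solution up to time $T+\frac12$ with $m\le\eta$, a contradiction. So $T=\infty$, and \eqref{restart} gives the remaining bound for $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assertions (a) and (b) follow from Proposition~\ref{prop:global} and Lemma~\ref{lem:C1}; on the compact interval $[0,1]$ the curvature is bounded because the solution is smooth. By \eqref{early} and \eqref{late}, we have $|A-I|\le1/2$ for $t\ge C\delta^2$. This is (c).

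\smallskip
\emph{Convergence.} For $1\le t\le t'$, estimate \eqref{speed} gives $\|\rho(\cdot,t')-\rho(\cdot,t)\|_{L^2}\le Ce^{-2t}$. By \eqref{interp} and \eqref{late}, there is a smooth function $\rho_\infty$ with
\begin{equation}\label{conv}
\|\rho(\cdot,t)-\rho_\infty\|_{C^k}\le C_ke^{-t}\qquad\text{for }t\ge1 .
\end{equation}
Its graph $M_\infty$ is strictly convex, and it has constant mean curvature because $E\to0$. For constant $H$, Simons' identity reads (see \cite{NS})
\begin{equation}\label{simons}
\tfrac12\Delta|A|^2=|\nabla A|^2+\sum_{i<j}\kappa_i\kappa_j(\kappa_i-\kappa_j)^2 .
\end{equation}
Integration shows that $A$ is a constant multiple of $I$. Thus $M_\infty$ is a round sphere, and by conservation of volume it equals $\partial B_1(p_\infty)$ for some $p_\infty$. This proves (d).

\smallskip
\emph{The limiting centre.} Let $\Omega_t$ be the region inside $M_t$, whose volume is $\omega=|B_1|$. Its barycentre $b(t)=\omega^{-1}\int_{\Omega_t}x\,dx$ tends to $p_\infty$. Since $\Omega_0$ differs from $B_1(0)$ only within the annulus \eqref{annulus}, we have $|b(0)|\le C\eps_0$. By \eqref{orth},
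\begin{equation}\label{bary}
\omega\,b_i'=-\int_{M_t}wX_i\,d\mu=-\int_{M_t}w\,(X_i-\nu_i)\,d\mu,
\qquad\text{so}\qquad|b'|\le Cm\,E^{1/2}.
\end{equation}
Proposition~\ref{prop:global} gives $\int_0^\infty|b'|\,dt\le C\delta^{3/2}$. Therefore
\[
|p_\infty|\le C\bigl(\eps_0+\theta_0^{3/2}\bigr)\le C\delta^{1/2}\bigl(\sqrt{\eps_0}+\theta_0\bigr).
\]
On the other hand, $\frac12\Phi(\eps_0,\theta_0)\ge\sqrt{\eps_0}+\frac12\sin\theta_0\ge\frac1\pi(\sqrt{\eps_0}+\theta_0)$. Hence (e) holds as soon as $\pi C\delta^{1/2}\le1$.
\end{proof}

\begin{rem}
The curvature bound in (b) is explicit. The proof of Proposition~\ref{prop:key} is unchanged for $F=|Z|^2+(t+\alpha)|B|^2$ with $\alpha=\delta^2/(\delta^2+\beta(0)^2)$, for which $f(0)\le C\delta^2$. It gives $\beta(t)\le C(\delta+\beta(0))$ on $[0,1]$.
\end{rem}

\section{The result in non-flat space forms}\label{sec:forms}

With a suitable normalization, the same proof works when $K\ne0$. We verify the counterpart of each formula in which flatness was used. Constants may now depend on $n$, $K$ and $R_0$, and $\delta$ is assumed small.

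\subsection{The linear model}

Rescale the ambient metric so that the reference sphere is isometric to the unit sphere $\Sn$. We still write $K$ for the ambient curvature, and we call $R$ the rescaled radius. Let $s$ solve $s''=-Ks$ with $s(0)=0$ and $s'(0)=1$, and put $c=s'$. Then
\[
s(R)=1,\qquad\lambda:=c(R)>0,\qquad\lambda^2+K=1,
\]
and $A=\lambda I$ on the reference sphere.

Realize the space form as the set $N$ of points $x=(s(r)\vartheta,c(r))\in\mathbb R^{n+1}\times\mathbb R$, with $o=e_{n+2}$ and the metric induced by
\[
\langle x,y\rangle=x_1y_1+\dots+x_{n+1}y_{n+1}+K^{-1}x_{n+2}y_{n+2}.
\]
The isometries of $N$ are linear maps, and $\nabla^2X=-g(A\,\cdot,\cdot)\,\nu-KgX$. Equations \eqref{evol} and \eqref{evolH} become (cf.\ \cite{Hu-sph,CM})
\begin{equation}\label{evolK}
\begin{gathered}
\heat X=h\nu+nKX,\qquad\heat\nu=|A|^2\nu+K(2H-h)X,\\
\heat A=|A|^2A-hA^2+K\bigl((2H-h)I-nA\bigr),\\
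\partial_tH=\Delta w+(|A|^2+nK)w,\qquad\partial_t\,d\mu=-Hw\,d\mu .
\end{gathered}
\end{equation}
Lemma~\ref{lem:higher} holds with the same proof. The graph formulas are $\partial_t\rho=-w/q$ and
\begin{gather*}
g=s^2\sigma+d\rho\otimes d\rho,\qquad q=\bigl(1+s^{-2}|D\rho|^2\bigr)^{-1/2},\\
g(A\,\cdot,\cdot)=q\bigl(-D^2\rho+sc\,\sigma+2cs^{-1}d\rho\otimes d\rho\bigr),
\end{gather*}
where $s$ and $c$ are evaluated at $\rho$.

\subsection{The centre map}

The inward normal geodesic of length $R$ from $X$ ends at $z=\exp_X(-R\nu)=\lambda X-\nu$. Set
\[
Z=\lambda X-\nu-o,\qquad B=A-\lambda I .
\]
We measure $Z$ in the Euclidean scalar product on $\mathbb R^{n+2}$ obtained by replacing $K^{-1}$ with $|K|^{-1}$, and define $m$ and $\beta$ as before.

\begin{lemma}[The centre map in space forms]\label{lem:forms}
Lemmas~\ref{lem:C1} and~\ref{lem:evolZ} hold in $N$, with $\rho/R-1$ in place of $\rho-1$.
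\end{lemma}

\begin{proof}
The point $z$ depends smoothly on $(X,\nu)$, and equals $o$ when $r=R$ and $\nu=\partial_r$. Conversely, $R$ is less than the injectivity radius, so $R$ and $\nu$ are the value and the gradient at $X$ of $\dist(z,\cdot)$. This function is smooth in both arguments near $(z,X)$, and it becomes $r$ when $z$ is replaced by $o$. Hence $|Z|$ and $|r-R|+|\nu-\partial_r|$ are comparable whenever one of them is small. This replaces \eqref{equiv}, and Lemma~\ref{lem:C1} follows with a smaller $\eta_0$.

Next let $a=h-n\lambda$, the mean value of $\tr B$. From \eqref{evolK} and $\lambda^2+K=1$ we get
\begin{align*}
\heat Z&=(a-2\tr B)(\lambda\nu+KX)-|B|^2\nu,\\
\heat B&=\bigl(2\tr B-a+\lambda|B|^2\bigr)I+\bigl(2\lambda(\tr B-a)-n+|B|^2\bigr)B-(n\lambda+a)B^2 .
\end{align*}
If $m\le1$, then $X$ lies in a fixed compact subset of $N$, so $X$ and $\nu$ are bounded in $\mathbb R^{n+2}$. The right-hand sides therefore obey the same bounds as before. Finally, $dZ=-dX\circ B$, and the Euclidean scalar product dominates $\langle\cdot,\cdot\rangle$. Thus $|\nabla Z|\ge|B|$, which is the inequality needed in Lemma~\ref{lem:evolZ}.
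\end{proof}

\subsection{Convergence and the limiting centre}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
Proposition~\ref{prop:key} used only Lemma~\ref{lem:evolZ}, so it holds in $N$. Inequality \eqref{Eprime} is unchanged, because $|A|^2+nK=n+O(\beta)$. In place of the components of the normal we take
\[
\nu_i:=\langle Y_i,\nu\rangle,\qquad Y_i(x)=x_{n+2}\,e_i-Kx_i\,e_{n+2},\qquad i=1,\dots,n+1 .
\]
Each $Y_i$ is a skew-symmetric linear map, and hence a Killing field of $N$. Consequently
\[
\int_{M_t}\nu_i\,d\mu=\int_{\Omega_t}\operatorname{div}Y_i=0,\qquad
\int_{M_t}H\nu_i\,d\mu=\int_{M_t}\operatorname{div}_{M_t}Y_i\,d\mu=0,
\]
which gives \eqref{orth}. Since $\partial_r=(c\,\vartheta,-Ks)$, we have $\langle Y_i,\partial_r\rangle=(c^2+Ks^2)\vartheta_i=\vartheta_i$, and so $\nu_i=\vartheta_i+O(m)$. Also $g=\sigma+O(m)$, because $s(R)=1$. The proofs of Lemma~\ref{lem:decay}, Proposition~\ref{prop:global} and \eqref{conv} now apply as written.

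Since $\lambda>0$, and $\lambda>\sqrt{-K}$ when $K<0$, the assertions on convexity follow from \eqref{early} and \eqref{late}. In \eqref{simons}, the factor $\kappa_i\kappa_j$ becomes $\kappa_i\kappa_j+K=1+O(\beta)>0$. So $M_\infty$ is closed and umbilical with constant principal curvature. It therefore bounds a geodesic ball, which is $B_R(p_\infty)$ by conservation of volume. On $M_\infty$ we have $Z=p_\infty-o$, so $p_\infty$ is close to $o$.

For the sharper bound, let $b_i(t)=\omega^{-1}\int_{\Omega_t}x_i$ for $i\le n+1$, where $\omega$ is still the volume of the Euclidean unit ball. We have
\[
\int_{B_R(o)}x=\Bigl((n+1)\,\omega\int_0^Rc\,s^n\,dr\Bigr)o=\omega\,o .
\]
As isometries are linear, $\int_{B_R(p)}x=\omega\,p$ for every $p\in N$. Hence $|b(0)|\le C\eps_0$ and $|b(t)|\to s(\dist(o,p_\infty))$. Moreover $X_i=s(\rho)\vartheta_i=\nu_i+O(m)$, so \eqref{bary} holds. Integrating it gives $\dist(o,p_\infty)\le C(\eps_0+\theta_0^{3/2})$.
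\end{proof}

\section{Extension to Lipschitz initial data}\label{sec:lip}

The constants in Proposition~\ref{prop:global} do not involve the initial curvature, so no new estimate is needed.

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
We keep the normalizations of the previous sections. By \eqref{angle}, the Lipschitz constant of $\rho_0$ is at most $C\theta_0$. Average the rotations of $\rho_0$ against a smooth approximate identity on $SO(n+1)$. This gives smooth functions which converge uniformly to $\rho_0$, with the same upper and lower bounds and no larger Lipschitz constant. Adding constants which tend to zero restores the enclosed volume. For large $j$, the graphs of the resulting functions $\rho_0^j$ satisfy \eqref{annulus} and \eqref{angle} with parameters $2\eps_0$ and $C\theta_0$.

The corresponding flows $\rho^j$ satisfy \eqref{early}, \eqref{late} and \eqref{conv} uniformly in $j$. By Lemma~\ref{lem:higher} with $\tau=\frac12\min\{t,1\}$, they also satisfy $|\nabla^kA|^2\le C_k(1+t^{-k-1})$. By the graph formulas, all space and time derivatives of $\rho^j$ are then bounded on compact subsets of $\Sn\times(0,\infty)$. A subsequence converges smoothly there to a solution $\rho$, which encloses the same volume as $M_0$. We may assume that the limiting centres converge as well.

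For $t\le1$, estimate \eqref{early} gives $|\partial_t\rho^j|\le C\delta\,t^{-1/2}$. Hence $|\rho^j(\cdot,t)-\rho_0^j|\le C\delta\sqrt t$. This inequality passes to the limit, as do the curvature bounds, \eqref{early}, \eqref{late}, \eqref{conv} and the bound $C(\eps_0+\theta_0^{3/2})$ for the centre. Together they give all the assertions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFJM} E. Acerbi, N. Fusco, V. Julin and M. Morini, Nonlinear stability results for the modified Mullins--Sekerka and the surface diffusion flow, {\it J. Differential Geom.} {\bf 113} (2019), 1--53.

\bibitem{AF} N. D. Alikakos and A. Freire, The normalized mean curvature flow for a small bubble in a Riemannian manifold, {\it J. Differential Geom.} {\bf 64} (2003), 247--303.

\bibitem{CM} E. Cabezas-Rivas and V. Miquel, Volume preserving mean curvature flow in the hyperbolic space, {\it Indiana Univ. Math. J.} {\bf 56} (2007), 2061--2086.

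\bibitem{CS} E. Cabezas-Rivas and C. Sinestrari, Geometric $C^1$-stability of geodesic spheres under volume-preserving mean curvature flow, arXiv preprint, October 2026.

\bibitem{CG} B. Chow and R. Gulliver, Aleksandrov reflection and geometric evolution of hypersurfaces, {\it Comm. Anal. Geom.} {\bf 9} (2001), 261--280.

\bibitem{DM} C. De Lellis and S. M\"uller, Optimal rigidity estimates for nearly umbilical surfaces, {\it J. Differential Geom.} {\bf 69} (2005), 75--110.

\bibitem{EH} K. Ecker and G. Huisken, Interior estimates for hypersurfaces moving by mean curvature, {\it Invent. Math.} {\bf 105} (1991), 547--569.

\bibitem{ES} J. Escher and G. Simonett, The volume preserving mean curvature flow near spheres, {\it Proc. Amer. Math. Soc.} {\bf 126} (1998), 2789--2796.

\bibitem{Gage} M. E. Gage, On an area-preserving evolution equation for plane curves, in {\it Nonlinear Problems in Geometry}, Contemp. Math. {\bf 51}, Amer. Math. Soc., 1986, 51--62.

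\bibitem{Hartley} D. Hartley, Stability of geodesic spheres in $\mathbb S^{n+1}$ under constrained curvature flows, {\it J. Evol. Equ.} {\bf 17} (2017), 1209--1225.

\bibitem{Hu-sph} G. Huisken, Deforming hypersurfaces of the sphere by their mean curvature, {\it Math. Z.} {\bf 195} (1987), 205--219.

\bibitem{Hu87} G. Huisken, The volume preserving mean curvature flow, {\it J. Reine Angew. Math.} {\bf 382} (1987), 35--48.

\bibitem{HY} G. Huisken and S.-T. Yau, Definition of center of mass for isolated physical systems and unique foliations by stable spheres with constant mean curvature, {\it Invent. Math.} {\bf 124} (1996), 281--311.

\bibitem{KK} I. Kim and D. Kwon, Volume preserving mean curvature flow for star-shaped sets, {\it Calc. Var. Partial Differential Equations} {\bf 59} (2020); arXiv:1808.04922.

\bibitem{KoL} H. Koch and T. Lamm, Geometric flows with rough initial data, {\it Asian J. Math.} {\bf 16} (2012), 209--235.

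\bibitem{KL} D. Kwon and H. Liu, Symmetry, separation, and stability for the volume-preserving mean curvature flow, preprint (2026), arXiv:2612.25398.

\bibitem{NS} K. Nomizu and B. Smyth, A formula of Simons' type and hypersurfaces with constant mean curvature, {\it J. Differential Geom.} {\bf 3} (1969), 367--377.

\bibitem{Tso} K. Tso, Deforming a hypersurface by its Gauss--Kronecker curvature, {\it Comm. Pure Appl. Math.} {\bf 38} (1985), 867--882.

\bibitem{Wang} M.-T. Wang, The mean curvature flow smoothes Lipschitz submanifolds, {\it Comm. Anal. Geom.} {\bf 12} (2004), 581--599.

\bibitem{WY} Y. Wei and B. Yang, Volume preserving flows for convex curves and surfaces in the hyperbolic space, {\it J. Funct. Anal.} {\bf 283} (2022), Paper No. 109685.

\end{thebibliography}

\end{document}
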